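\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1.2in]{geometry}

\def\kk{{\mathbf k}}
\def\PP{\mathbb P}
\def\Sym{\operatorname{Sym}}
\def\ann{\operatorname{ann}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{data}[theorem]{Data}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conventions}[theorem]{Conventions}
\newtheorem{chunk}[theorem]{}
\numberwithin{equation}{theorem}

\begin{document}

\title[The Gordan--Noether theorem in positive characteristic]{The Gordan--Noether theorem for algebras of embedding dimension at most four in positive characteristic.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\kk$ be an algebraically closed field of characteristic $p>0$, and let $A$ be a standard graded Artinian Gorenstein $\kk$-algebra of embedding dimension at most four and socle degree $d\ge 3$. We prove that if $d\le p$, then $\ell^{d-2}:A_1\to A_{d-1}$ is an isomorphism for a general linear form $\ell$. In characteristic zero this is the theorem of Gordan and Noether on forms with vanishing Hessian. Abdallah, Altafi, Iarrobino, Seceleanu, and Yam\'eogo left its extension to $d<p$ open.

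The bound is sharp: there are counterexamples for every $d>p$. When $d=p+1$ we list all of them. We also show that, over all characteristics, exactly three Gorenstein algebras with embedding dimension and socle degree at most four fail the weak Lefschetz property.

The proof studies the highest nonzero power of a kernel vector. It uses neither generic smoothness of maps nor projective biduality, and the positive result does not require the Gorenstein hypothesis.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction.}

Let $\kk$ be a field of characteristic $p$, $V$ be an $n$-dimensional vector space over $\kk$, $F$ be a linear functional on $\Sym_dV$ with $d\ge3$, and $A=A_F$ be the Artinian Gorenstein algebra with Macaulay inverse system $F$. Assume that $A_1=V$. The Hessian of $F$ at a point $\ell\in V$ is the bilinear form
$$(u,v)\mapsto F(uv\ell^{d-2})$$
on $V$. It is nondegenerate exactly when $\ell^{d-2}:A_1\to A_{d-1}$ is an isomorphism; see \cite{MW} for the general connection between Hessians and Lefschetz elements.

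Gordan and Noether \cite{GN} proved that, in characteristic zero, the Hessian is nondegenerate at a general point whenever $n\le 4$, and that this can fail for $n\ge5$. Modern proofs are given in \cite{L,GR,WB,BFP}. These proofs are set in characteristic zero. The classical argument begins by converting the vanishing of the Hessian into an algebraic relation among the partial derivatives. The argument of \cite{BFP} uses generic smoothness and the reflexivity of projective varieties.

Much less has been known in positive characteristic. Abdallah, Altafi, Iarrobino, Seceleanu, and Yam\'eogo \cite[\S2.2]{AAISY} report that they were unable to extend the Gordan--Noether theorem to the case $d<p$. For this reason their theorem on algebras of embedding dimension three asserts only an ``almost strong Lefschetz'' property in positive characteristic. Kustin \cite{K} settled the case $d=3$ in every characteristic by an analysis of the possible inverse systems. For $n=4$ he found a single exception, in characteristic two.

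We determine all pairs $(d,p)$ for which the theorem holds. To shorten the statements, {\bf we write $p=\infty$ when the characteristic is zero}.

\begin{theorem}\label{main}
Let $\kk$ be an infinite field of characteristic $p$, and let $e$ be a positive integer with $e+2\le p$. Let $A$ be a standard graded $\kk$-algebra with $\dim A_1\le 4$ which has no nonzero socle element of degree at most $e+1$. Then $\ell^e:A_1\to A_{e+1}$ is injective for a general $\ell\in A_1$.
\end{theorem}

\begin{corollary}\label{GNp}
Let $\kk$ be an algebraically closed field of characteristic $p$, and let $d\ge3$.
\begin{enumerate}[\rm(a)]
\item If $d\le p$ and $A$ is a standard graded Artinian Gorenstein $\kk$-algebra of embedding dimension at most four and socle degree $d$, then $\ell^{d-2}:A_1\to A_{d-1}$ is an isomorphism for a general $\ell\in A_1$.
\item If $d<p$, then a homogeneous polynomial of degree $d$ in $n\le4$ variables has identically zero Hessian determinant if and only if it involves fewer than $n$ variables after a linear change of variables.
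\end{enumerate}
\end{corollary}

Assertion (a) fails for every $d>p$, both for $n=3$ and for $n=4$; see Proposition~\ref{sharp}. In the first degree in which it fails we give a complete classification. Call a divided power form {\it restricted} if each variable occurs in it only with exponents less than $p$.

\begin{theorem}\label{border}
Let $\kk$ be algebraically closed of characteristic $p<\infty$, let $d=p+1$, and suppose that $A=A_F$ has socle degree $d$ and embedding dimension $n\le4$. The map $\ell^{d-2}:A_1\to A_{d-1}$ is singular for every $\ell\in A_1$ if and only if, after a linear change of variables, one of the following holds.
\begin{enumerate}[\rm(a)]
\item $F=G+H$, where $G$ is nonzero and restricted, $H$ is possibly zero, and $G$ and $H$ involve disjoint sets of variables.
\item $n=4$ and $F=X_1G_1+X_2G_2+H$, where $G_1$, $G_2$, $H$ are forms in $Y_1,Y_2$, and $G_1$, $G_2$ are restricted.
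\item $n=4$ and $F=G+L^{(d)}$, where $L$ is linear and $G$ is a restricted form which either has the shape displayed in {\rm(b)} or is the sum of a form in $X_1,X_2$ and a form in $Y_1,Y_2$.
\end{enumerate}
\end{theorem}

For $p=2$ this recovers Kustin's exception. Our method also extends his result to every socle degree.

\begin{corollary}\label{WLP}
Let $\kk$ be algebraically closed, and let $A$ be a standard graded Artinian Gorenstein $\kk$-algebra of embedding dimension at most four and socle degree at least three. Then $\ell:A_1\to A_2$ is injective for a general $\ell\in A_1$, unless $p=2$ and $A$ is isomorphic to $A_F$ for $F$ equal to
$$X_1X_2X_3,\qquad X_1X_2X_3+X_4^{(3)},\qquad\text{or}\qquad X_1X_2X_3X_4.$$
These three algebras are the only Gorenstein algebras with embedding dimension and socle degree at most four which fail the weak Lefschetz property.
\end{corollary}

Our starting point, Lemma~\ref{identity}, is the form of the Gordan--Noether identity found by Bricalli, Favale, and Pirola \cite{BFP}; their argument carries over whenever $e<p$. The main new step is Lemma~\ref{top}, which takes the place of projective duality. It uses the highest nonzero power of a kernel vector to force the sets on which that vector stays in the kernel to be planes. In Sections~\ref{pencils} and~\ref{three} we show that injectivity can fail in only three ways. Each of them requires $p=e+1$, and the theorems follow in Sections~\ref{small} through~\ref{weak}. We do not classify the exceptions when $d\ge p+2$, and we do not treat five variables.

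\section{Notation, conventions, and elementary results.}

\begin{conventions}
From now on $\kk$ is algebraically closed. This costs nothing in Theorem~\ref{main}: the socle commutes with field extension, and a nonzero minor has a nonzero value at some point over any infinite field.

If $A$ is a standard graded algebra and $X,Z$ are subspaces of $A_1$, then $X^iZ^j$ denotes their product in $A_{i+j}$. If $p<\infty$, then $X^{[p]}=\{x^p\mid x\in X\}$. The sets $X^{[p]}$ and $\{x\in X\mid x^p=0\}$ are vector spaces. We write $\PP(V)$ for the space of lines in $V$, and we use the same letter for a nonzero vector and the point it defines.
\end{conventions}

\begin{chunk}
The dual of $\Sym_dV$ is the space of divided power forms of degree $d$, and $\Sym_\bullet V$ acts on such forms by contraction. Every standard graded Artinian Gorenstein algebra is $A_F=\Sym_\bullet V/\ann F$ for some form $F$; see \cite[Appendix A]{IK}. If $L\in V^*$, then $L^{(d)}(v_1\cdots v_d)=L(v_1)\cdots L(v_d)$. The form $F$ is restricted if and only if $v^p\in\ann F$ for all $v\in V$. In particular, this property does not depend on the coordinates.
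\end{chunk}

Sections~\ref{kernel} through~\ref{three} concern the following situation.

\begin{data}\label{data}
Let $A$ be a standard graded $\kk$-algebra, $V=A_1$, $n=\dim V$, and let $e$ be an integer with $1\le e<p$.
\begin{enumerate}[\rm(a)]
\item Assume that $A$ has no nonzero socle element of degree at most $e+1$.
\item For $\ell\in V$, let
$$N(\ell)=\{h\in V\mid h\ell^e=0\}\qquad\text{and}\qquad\Lambda(\ell)=\kk\ell+N(\ell).$$
Assume that $N(\ell)\ne0$ for all $\ell$.
\item Let $c$ be the minimum value of $\dim N(\ell)$. Among the nonzero $\ell$ with $\dim N(\ell)=c$, let $U$ be the set of those for which $\dim\Lambda(\ell)$ is as large as possible.
\end{enumerate}
The set $U$ is open and dense in $V$, it is stable under nonzero scalars, and $N$ and $\Lambda$ are vector bundles on $U$.
\end{data}

\begin{observation}\label{elem}
Adopt Data~{\rm\ref{data}}.
\begin{enumerate}[\rm(a)]
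\item If $a\in A_j$ and $aA_i=0$, with $j\le e+1$ and $i+j\le e+2$, then $a=0$.
\item If $j<p$ and $\Sigma$ is a dense subset of a subspace $Z\subseteq V$, then $\{z^j\mid z\in\Sigma\}$ spans $Z^j$.
\item If $h\in V$ and $h\ell^e=0$ for a dense set of $\ell\in V$, then $h=0$.
\end{enumerate}
\end{observation}

\begin{proof}
For (a), if $i\ge1$, then $aA_{i-1}$ consists of socle elements of degree at most $e+1$. It is therefore zero, and we use induction on $i$. Assertion (b) holds because the multinomial coefficients of degree $j$ are units. Assertion (c) follows from (a) and (b).
\end{proof}

\section{The kernel of a power of a general linear form.}\label{kernel}

\begin{lemma}\label{identity}
Adopt Data~{\rm\ref{data}}, and let $\ell\in U$. Then
$$N(\ell)\,\Lambda(\ell)^e=0.$$
Consequently $\Lambda(\ell)\neq V$. Furthermore, if $\ell'\in U\cap\Lambda(\ell)$, then $N(\ell')=N(\ell)$ and $\Lambda(\ell')=\Lambda(\ell)$.
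\end{lemma}

\begin{proof}
We follow the ``ker-coker principle'' of \cite[\S2]{BFP}. We show, by induction on $j$, that
\begin{equation}\label{ind}
N(\ell)^j\ell^{e+1-j}=0\qquad\text{for all $\ell\in U$ and $1\le j\le e+1$.}
\end{equation}
The case $j=1$ is the definition of $N(\ell)$. Assume (\ref{ind}) for some $j\le e$, and let $h,h_1,\dots,h_j$ be local sections of $N$. Differentiate the identity $h_1\cdots h_j\ell^{e+1-j}=0$ in the direction $v\in V$, and then multiply by $h$. A term in which some $h_i$ was differentiated still contains $j$ factors from $N(\ell)$ and the factor $\ell^{e+1-j}$, so it is zero. What remains is
$$(e+1-j)\,v\,hh_1\cdots h_j\,\ell^{e-j}=0.$$
The integer $e+1-j$ is a unit and $v$ is arbitrary. Thus $hh_1\cdots h_j\ell^{e-j}$ is a socle element of degree $e+1$, and so it is zero. This proves (\ref{ind}), which is equivalent to $N(\ell)\Lambda(\ell)^e=0$.

Observation~\ref{elem}(c) now gives $\Lambda(\ell)\ne V$. If $\ell'\in U\cap\Lambda(\ell)$, then $N(\ell)\subseteq N(\ell')$, and these spaces have the same dimension. It follows that $\Lambda(\ell')\subseteq\Lambda(\ell)$, and these spaces also have the same dimension.
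\end{proof}

For a nonzero $y\in V$, define the closed cone
$$\Phi_y=\{\ell\in V\mid y\,(\kk\ell+\kk y)^e=0\}.$$
By Lemma~\ref{identity}, if $\ell\in U$ and $y\in N(\ell)$, then $y^{e+1}=0$ and $\Lambda(\ell)\subseteq\Phi_y$.

\begin{lemma}\label{top}
Adopt Data~{\rm\ref{data}}. Let $Y\subseteq\PP(V)$ be an irreducible variety on which $y^{e+1}$ vanishes. Let $y$ be a general point of $Y$, and let $T_y\subseteq V$ be the tangent space at $y$ to the cone over $Y$.
\begin{enumerate}[\rm(a)]
\item If $y^e\ne0$, then $\Phi_y$ is contained in a hyperplane of $V$.
\item If $y^e=0$, or if $e+1<p$, then the image of $\Phi_y$ in $V/T_y$ is not dense.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $m$ be the largest integer such that $y^m\neq0$ for general $y\in Y$. Then $1\le m\le e$, and
\begin{equation}\label{toppower}
y^m\ell^{e+1-m}=0\qquad\text{for all $\ell\in\Phi_y$.}
\end{equation}
In case (a) we have $m=e$. So $\Phi_y$ lies in the kernel of $y^e:V\to A_{e+1}$, and this map is nonzero by Observation~\ref{elem}(a).

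In case (b) we have $m+1<p$. The polynomial map $v\mapsto v^{m+1}$ vanishes on the cone over $Y$, so its differential $(m+1)y^m$ vanishes on $T_y$. Thus $y^mT_y=0$, and $y^m\ell^{e+1-m}$ depends only on the class of $\ell$ in $V/T_y$. If $\Phi_y$ had dense image in $V/T_y$, then (\ref{toppower}) would hold for all $\ell\in V$. Since $e+1-m<p$, Observation~\ref{elem} would give $y^mA_{e+1-m}=0$ and then $y^m=0$, a contradiction.
\end{proof}

\section{Pencils of hyperplanes.}\label{pencils}

\begin{definition}\label{types}
Adopt Data~\ref{data}.
\begin{enumerate}[\rm(a)]
\item We say that $A$ {\it has a pencil} if there is a subspace $X\subseteq V$ of codimension two such that infinitely many of the hyperplanes $\Pi\supseteq X$ contain a nonzero vector $h$ with $h\Pi^e=0$.
\item We say that $A$ is {\it ruled} if the condition in (a) holds with the vectors $h$ chosen in $X$.
\item We say that $A$ is {\it split} if $V=X\oplus W$, where $W\neq0$, $XW=0$, and $w^{e+1}=0$ for all $w\in W$. The case $X=0$ is allowed.
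\end{enumerate}
\end{definition}

\begin{proposition}\label{pencil}
Adopt Data~{\rm\ref{data}}. If $A$ has a pencil, then either $A$ is ruled, or $A$ is split with $\dim W=2$.
\end{proposition}

\begin{proof}
Suppose that $A$ is not ruled. Then infinitely many hyperplanes $\Pi\supseteq X$ contain a vector $h_\Pi\notin X$ with $h_\Pi\Pi^e=0$. Let $W$ be the span of these vectors, and let $X_0=W\cap X$. Observe that $W+X=V$ and $WX^e=0$.

Choose $Z$ with $W=X_0\oplus Z$, so that $V=X\oplus Z$. Write $h_\Pi=x_0+z$ with $x_0\in X_0$ and $z\in Z$. Then $\Pi=X+\kk z$. The vectors $z$ which arise in this way, together with their scalar multiples, are dense in the two-dimensional space $Z$.

We claim that $X_0=0$. If not, let $m$ be the largest integer with $X_0^m\ne0$. We have $1\le m\le e$, because $X_0^{e+1}\subseteq WX^e=0$. For $0\le j\le e-m$,
$$0=h_\Pi X_0^mX^jz^{e-m-j}=X_0^mX^jz^{e+1-m-j}.$$
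The exponent of $z$ is less than $p$, so $X_0^mX^jZ^{e+1-m-j}=0$. In addition, $X_0^mX^{e+1-m}\subseteq WX^e=0$. Hence $X_0^mA_{e+1-m}=0$, which contradicts Observation~\ref{elem}(a). The claim is proved.

Now $W=Z$ and $h_\Pi=z$. Therefore $X^jw^{e+1-j}=0$ for all $w\in W$ and $0\le j\le e$. The case $j=0$ gives $w^{e+1}=0$. The other cases give $X^jW^{e+1-j}=0$ for $1\le j\le e$; that is, $XWA_{e-1}=0$. Thus $XW=0$.
\end{proof}

\begin{proposition}\label{ruled}
Adopt Data~{\rm\ref{data}} with $n\le4$. If $A$ is ruled, then $n=4$, $p=e+1$, $X^2=0$, and $XV^{[p]}=0$.
\end{proposition}

\begin{proof}
By Observation~\ref{elem}(c), a given nonzero $x\in X$ satisfies $x\Pi^e=0$ for only finitely many hyperplanes $\Pi\supseteq X$. It follows that $\dim X\geq2$; hence $\dim X=2$ and $n=4$. Write $V=X\oplus Z$. There are infinite sequences of pairwise non-proportional vectors $x_i\in X$ and of pairwise non-proportional vectors $z_i\in Z$ such that
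\begin{equation}\label{xz}
x_iX^jz_i^{e-j}=0\qquad\text{for $0\le j\le e$.}
\end{equation}
In particular, $X^{e+1}=0$.

Fix $j$ with $0\le j\le e$, an element $u\in X^j$, and a linear functional $\varphi$ on $A_{e+2}$. Put $k=e-j$. Choose a basis $x',x''$ for $X$ and a basis for $Z$. For $z\in Z$, let $M(z)$ be the $2\times2$ matrix of the bilinear form
$$X\times Z\to\kk,\qquad (x,v)\mapsto\varphi(uxvz^k).$$
The entries of $M$ are binary forms of degree $k$ in $z$. By (\ref{xz}), $x_i$ is in the left kernel of $M(z_i)$. Hence $\det M$ is identically zero.

We show that $M=0$ if $k+1<p$. In this case $(k+1)M$ is the Jacobian matrix of the binary forms $\varphi(ux'z^{k+1})$ and $\varphi(ux''z^{k+1})$. Two binary forms of the same degree $k+1<p$ with zero Jacobian are linearly dependent. Indeed, by Euler's formula their ratio is a rational function in one variable with zero derivative, and a nonconstant function with zero derivative has degree at least $p$. So some fixed nonzero $x\in X$ lies in the left kernel of $M(z)$ for every $z$. If $M\neq0$, then all but finitely many of the $x_i$ are proportional to $x$. This is a contradiction, so $M=0$.

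Since $u$ and $\varphi$ are arbitrary, we have proved that
\begin{equation}\label{XZ}
X^{j+1}Z^{e+1-j}=0\qquad\text{whenever $0\le j\le e$ and $e+1-j<p$.}
\end{equation}
This applies to every $j\ge1$. Therefore $X^2A_e=0$, and $X^2=0$. If $e+1<p$, then (\ref{XZ}) also applies to $j=0$, and gives $XA_{e+1}=0$. This is impossible; so $p=e+1$.

Finally, take $j=0$ and $u=1$, so that the entries of $M$ have degree $p-1$. There are linear forms $\lambda',\lambda''$ on $Z$ with
$$M(z)\,z=\begin{bmatrix}\varphi(x'z^p)\\ \varphi(x''z^p)\end{bmatrix}=\begin{bmatrix}\lambda'(z)^p\\ \lambda''(z)^p\end{bmatrix}.$$
Suppose that this vector is not identically zero. Then $M$ has a nonzero column, say with entries $\mu'$ and $\mu''$. Since $\det M=0$, we have $(\lambda')^p\mu''=(\lambda'')^p\mu'$. The forms $\mu',\mu''$ have degree $p-1$, so $\lambda'$ and $\lambda''$ must be linearly dependent. Thus $M(z)z$ has a constant direction. The vector $x_i$ is orthogonal to $M(z_i)z_i$, so all but finitely many of the $x_i$ are proportional to each other. This contradiction shows that $XZ^{[p]}=0$. Together with $X^2=0$, this gives $XV^{[p]}=0$.
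\end{proof}

\section{The three ways in which injectivity can fail.}\label{three}

The next two lemmas produce pencils. Both use the following remark. If a hyperplane $\Pi$ meets $U$, then $\Pi\setminus U$ is a proper closed subset of $\Pi$. It therefore contains only finitely many subspaces of dimension $n-2$.

\begin{lemma}\label{hyper}
Adopt Data~{\rm\ref{data}}. If $\Lambda(\ell)$ is a hyperplane for $\ell\in U$, then $A$ has a pencil.
\end{lemma}

\begin{proof}
The hyperplanes $\Lambda(\ell)$, for $\ell\in U$, cover $U$; so there are infinitely many of them. By Lemma~\ref{identity}, each of them contains a nonzero $h$ with $h\Lambda(\ell)^e=0$, and two distinct ones have no common point in $U$. Fix one of them. The others meet it in only finitely many different subspaces, so infinitely many of them meet it in the same subspace $X$.
\end{proof}

\begin{lemma}\label{curve}
Adopt Data~{\rm\ref{data}}, with $n=4$ and $\dim\Lambda(\ell)=2$ for $\ell\in U$. Suppose that an irreducible closed set $\Gamma\subseteq\PP(V)$ of dimension at most one meets $\PP(N(\ell))$ for a dense set of $\ell\in U$. Then $A$ has a pencil.
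\end{lemma}

\begin{proof}
Some irreducible component of
$$\{(\ell,y)\in\PP(U)\times\Gamma\mid y\in N(\ell)\}$$
dominates $\PP(U)$, and so has dimension at least three. Its image in $\Gamma$ is not a point, by Observation~\ref{elem}(c). Thus $\Gamma$ is a curve, $y^{e+1}$ vanishes on $\Gamma$, and for general $y\in\Gamma$ the set
$$\Sigma_y=\{\ell\in U\mid y\in N(\ell)\}\subseteq\Phi_y$$
has dimension at least three in $V$.

The space $V/T_y$ has dimension two, and a cone in it which is not dense lies in a finite union of lines. So in both cases of Lemma~\ref{top}, $\Phi_y$ lies in a finite union of hyperplanes. Consequently $\Sigma_y$ contains a dense subset of some hyperplane $\Pi_y$. This hyperplane meets $U$, and $y\Pi_y^e=0$. Moreover $y\in\Pi_y$. Otherwise the vectors $\ell+ty$, with $\ell\in\Sigma_y$ and $t\in\kk$, would be dense in $V$, in violation of Observation~\ref{elem}(c). It follows that
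\begin{equation}\label{inside}
y\in N(\ell)\quad\text{and}\quad\Lambda(\ell)=\kk\ell+\kk y\subseteq\Pi_y\qquad\text{for all $\ell\in(\Pi_y\cap U)\setminus\kk y$.}
\end{equation}

Distinct points $y,y'$ give distinct hyperplanes. Indeed, if $\Pi_y=\Pi_{y'}$, then by (\ref{inside}) a general $\ell\in\Pi_y$ would lie in $\Lambda(\ell)=\kk y+\kk y'$.

If $\Gamma\subseteq\PP(\Pi_y)$ for all general $y$, then $\Gamma$ is a line $\PP(X)$ which lies in all of these hyperplanes, and we are done. Otherwise, fix a general $y_0$ with $\Gamma\not\subseteq\PP(\Pi_{y_0})$. All but finitely many $y\in\Gamma$ satisfy $y\notin\Pi_{y_0}$. For such $y$, the two-dimensional space $\Pi_y\cap\Pi_{y_0}$ does not meet $U$. If it did, then it would contain some $\ell\in U\setminus\kk y_0$, and (\ref{inside}) would give $y\in N(\ell)\subseteq\Lambda(\ell)\subseteq\Pi_{y_0}$. Hence infinitely many of the $\Pi_y$ meet $\Pi_{y_0}$ in the same subspace $X$.
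\end{proof}

\begin{definition}\label{planar}
Adopt Data~\ref{data}. We say that $A$ is {\it planar} if $n=4$, $p=e+1$, $c=1$, the space $W=\{w\in V\mid w^p=0\}$ has dimension three, and $W$ is spanned by the spaces $N(\ell)$ with $\ell\in U$.
\end{definition}

If $A$ is planar and $\ell\in U$, then $\ell\notin N(\ell)$; that is, $\ell\notin W$.

\begin{theorem}\label{structure}
Adopt Data~{\rm\ref{data}} with $n\le4$. Then $A$ is split, ruled, or planar.
\end{theorem}

\begin{proof}
If $\ell^{e+1}=0$ for all $\ell\in V$, then $A$ is split with $X=0$. Assume otherwise. Then $\ell\notin N(\ell)$ for $\ell\in U$, and
$$2\le c+1=\dim\Lambda(\ell)\le n-1.$$
If $\Lambda(\ell)$ is a hyperplane, apply Lemma~\ref{hyper} and Proposition~\ref{pencil}. The remaining case is $n=4$ and $c=1$.

Let $h$ be the rational self-map of $\PP(V)$ which sends $\ell\in U$ to the point $N(\ell)$, and let $Y$ be the closure of its image. By Lemma~\ref{identity}, $h$ is constant along each line $\PP(\Lambda(\ell))$, and $y^{e+1}$ vanishes on $Y$. In particular $\dim Y\le2$. If $\dim Y\le1$, apply Lemma~\ref{curve} and Proposition~\ref{pencil}. So assume that $Y$ is a surface.

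If $p=e+1$, then $Y$ lies in $\PP(W)$ for the proper subspace $W=\{w\mid w^p=0\}$. Thus $Y=\PP(W)$, and $A$ is planar.

It remains to exclude $e+1<p$. Let $y=h(\ell)$ be a general point of $Y$, with $\ell\in U$. The space $T_y$ is a hyperplane, so Lemma~\ref{top}(b) gives
$$\Lambda(\ell)\subseteq\Phi_y\subseteq T_y.$$
Thus the line $\PP(\Lambda(\ell))$ is tangent to $Y$ at $y$. On the other hand, the indeterminacy locus of $h$ has codimension at least two, so $h$ is regular at $y$. Since $h$ has the constant value $y$ along the line, $h(y)=y$. This holds for general $y\in Y$, so $h$ restricts to the identity on $Y$. The differential of $h$ at $y$ is therefore injective on the tangent space of $Y$. But it kills the tangent direction of the line. This is a contradiction.
\end{proof}

\section{The case when the socle degree is at most $p$.}\label{small}

\begin{proof}[Proof of Theorem~{\rm\ref{main}}]
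Injectivity is an open condition on $\ell$. So if the conclusion fails, then Data~\ref{data} is in effect, with $e+1<p$. The algebra $A$ is not planar, by definition, and it is not ruled, by Proposition~\ref{ruled}. By Theorem~\ref{structure} it is split. Since $e+1<p$, the powers $w^{e+1}$ span $W^{e+1}$. Therefore $WA_e=W^{e+1}=0$, and $W=0$ by Observation~\ref{elem}(a). This contradicts Definition~\ref{types}(c).
\end{proof}

\begin{proof}[Proof of Corollary~{\rm\ref{GNp}}]
For (a), apply Theorem~\ref{main} with $e=d-2$ and use $\dim A_1=\dim A_{d-1}$.

For (b), let $f$ be the polynomial, and define $F$ by $F(x^\alpha)=\partial^\alpha f$ for $|\alpha|=d$. Since $d<p$, the Hessian matrix of $f$ at $\ell$ is $\frac1{(d-2)!}\big(F(x_ix_j\ell^{d-2})\big)$. Furthermore, $\ann F$ contains a nonzero linear form if and only if some directional derivative of $f$ is zero. Again because $d<p$, this happens if and only if a variable can be removed from $f$ by a linear change of variables. If no variable can be removed, then the Hessian determinant is nonzero by (a). The converse is clear.
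\end{proof}

\section{The case when the socle degree exceeds $p$.}\label{large}

\begin{proof}[Proof of Theorem~{\rm\ref{border}}]
Let $e=d-2=p-1$. We first show that the listed forms are exceptions. It suffices to consider a general $\ell$.

In case (a), write $V=X\oplus W$, where $X$ annihilates $G$ and $W$ annihilates $H$. If $\ell=x+w$, then $w\ell^{p-1}=w^p=0$ in $A$.

In case (b), write $V=X\oplus Z$, where $X$ is spanned by the vectors dual to $X_1,X_2$. Then $X^2=0$ and $XV^{[p]}=0$ in $A$. If $\ell=x+z$, then the bilinear form $(x',v)\mapsto F(x'vz^{p-1})$ on $X\times Z$ has $z$ in its right kernel. So it has a nonzero vector $x'$ in its left kernel. The element $x'\ell^{p-1}=x'z^{p-1}$ pairs to zero with both $Z$ and $X$; hence it is zero.

In case (c), the space $\{h\in V\mid h\ell^{p-1}\in\ann G\}$ contains $\ell$, because $G$ is restricted. By the two computations just made, it also contains a vector independent of $\ell$. So it contains a nonzero $h$ with $L(h)=0$, and then $h\ell^{p-1}\in\ann F$.

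Conversely, suppose that $\ell^{d-2}$ is always singular. Then Data~\ref{data} is in effect, and Theorem~\ref{structure} applies. If $A$ is split, then the relation $XW=0$ says that $F=G+H$, with $G$ a form on $W$ and $H$ a form on $X$. The relation $W^{[p]}=0$ says that $G$ is restricted, and $G\ne0$ because $W\ne0$. This is case (a). If $A$ is ruled, then $X^2=0$ and $XV^{[p]}=0$ by Proposition~\ref{ruled}. This is case (b).

Assume that $A$ is planar. Choose $x\in V\setminus W$, and let $L\in V^*$ satisfy $\ker L=W$ and $L(x)=1$. Then $v^p=L(v)^px^p$ for all $v\in V$. If $\ell\in U$ and $h\in N(\ell)$, then $h\ell^p=0$ and $L(\ell)\neq0$; so $hx^p=0$. Such vectors $h$ span $W$; so $Wx^p=0$. Since $x^p\ne0$, we conclude that $F(x^{p+1})\ne0$. Rescale $x$ and $L$ so that $F(x^{p+1})=1$, and let
$$G=F-L^{(d)}.$$
For $u,v\in V$ we have $F(v^pu)=L(v)^pL(u)$. Thus $G$ is restricted. If $\ell\in U$, then $N(\ell)\Lambda(\ell)^{p-1}$ annihilates $F$ by Lemma~\ref{identity}, and it annihilates $L^{(d)}$ because $N(\ell)\subseteq W$. Also $\ell^p$ annihilates $G$. Therefore
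\begin{equation}\label{LambdaG}
\Lambda(\ell)^p\subseteq\ann G\qquad\text{for all $\ell\in U$.}
\end{equation}

Suppose that a nonzero $v\in V$ annihilates $G$. Then the contraction of $F$ by $v$ is $L(v)L^{(p)}$. It follows that $v\notin W$ and that $vW=0$ in $A$. So $A$ is split, and we are in case (a).

Otherwise $B=A_G$ has embedding dimension four and socle degree $p+1$. By (\ref{LambdaG}), it satisfies Data~\ref{data}. Write $N_B$, $\Lambda_B$, and $U_B$ for the objects attached to $B$. For $\ell\in U_B$ we have $\ell\in N_B(\ell)$, so $N_B(\ell)=\Lambda_B(\ell)$. This space has dimension at least two by (\ref{LambdaG}), and at most three by Lemma~\ref{identity}. We claim that $B$ has a pencil.

If the dimension is three, this is Lemma~\ref{hyper}. If it is two, then $\ell\mapsto\Lambda_B(\ell)$ is a nonconstant rational map from $\PP(V)$ to the Grassmannian of lines. Its Pl\"ucker coordinates are relatively prime forms of some positive degree, and their common zero locus has dimension at most one. The map is constant along each line $\PP(\Lambda_B(\ell))$ with $\ell\in U_B$. Forms of positive degree without a common zero on a line define a nonconstant map on that line. So every one of these lines meets the common zero locus. (This is the classical observation that the lines of a congruence of order one meet its fundamental locus.) One irreducible component $\Gamma$ of the locus meets $\PP(N_B(\ell))$ for a dense set of $\ell$, and Lemma~\ref{curve} proves the claim.

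By Propositions~\ref{pencil} and~\ref{ruled}, applied to $B$, either $G$ is a sum of two binary forms in disjoint variables, or $G$ has the shape displayed in (b). This is case (c).
\end{proof}

\begin{proposition}\label{sharp}
Let $d>p$, and let $n$ be $3$ or $4$. There is a standard graded Artinian Gorenstein algebra $A$ of embedding dimension $n$ and socle degree $d$ such that $\ell^{d-2}:A_1\to A_{d-1}$ is singular for every $\ell\in A_1$.
\end{proposition}

\begin{proof}
For $n=3$ we take $F=X_1^{(a)}X_2^{(b)}X_3$, with $a\geq1$, $1\le b<p$, and $a+b+1=d$. Then
$$A=\kk[x_1,x_2,x_3]/(x_1^{a+1},x_2^{b+1},x_3^2),$$
and $\ell^p$ is a scalar multiple of $x_1^p$ for each linear form $\ell$.

If $p$ divides $d-1$, take $a=d-2$ and $b=1$. Then $\ell\cdot\ell^{d-2}=0$. Otherwise, write $d-2=qp+r$ with $0\le r\le p-2$. We have $q\ge1$, because $d-2\ge p-1$. Take $a=qp$ and $b=r+1$. Then $x_1\ell^{qp}=0$, and so $x_1\ell^{d-2}=0$.

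For $n=4$, replace $F$ by $F+X_4^{(d)}$. If $h$ and $\ell$ are linear forms in $x_1,x_2,x_3$ and $h\ell^{d-2}$ annihilates $F$, then $h(\ell+tx_4)^{d-2}$ annihilates $F+X_4^{(d)}$ for all $t\in\kk$.
\end{proof}

\section{Failure of the weak Lefschetz property.}\label{weak}

\begin{proof}[Proof of Corollary~{\rm\ref{WLP}}]
Let $A=A_F$ have socle degree $d\ge3$, and suppose that $\ell:A_1\to A_2$ is never injective. Then Data~\ref{data} is in effect with $e=1$, and $p=2$ by Theorem~\ref{main}.

First let $d=3$, and apply Theorem~\ref{border}. A restricted form is now a linear combination of squarefree monomials. There is no nonzero restricted cubic in two variables. A restricted cubic $\sum_ia_i\prod_{j\ne i}X_j$ in four variables is annihilated by $\sum_ia_ix_i$. So every nonzero restricted cubic in at most four variables is equivalent to $X_1X_2X_3$. In cases (a) and (c) of Theorem~\ref{border}, it follows that $F$ is equivalent to $X_1X_2X_3$ or to $X_1X_2X_3+X_4^{(3)}$. Case (b) does not occur, since $G_1$ and $G_2$ would both be multiples of $Y_1Y_2$, and the embedding dimension would be less than four.

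Now let $d\ge4$, and apply Theorem~\ref{structure}. Recall that $vA_{d-1}\neq0$ for each nonzero $v\in V$.

If $A$ is split, then $W^d=WA_{d-1}\ne0$. All squares of elements of $W$ are zero, so $d\le\dim W$. Hence $d=4$, $W=V$, and $F$ is a multiple of $X_1X_2X_3X_4$.

If $A$ is ruled, write $V=X\oplus Z$. Every monomial of degree at least three in two variables is divisible by a square. So Proposition~\ref{ruled} gives $XA_{d-1}=XZ^{d-1}=0$, which is impossible.

If $A$ is planar, write $V=\kk x\oplus W$. If $x+w\in U$ and $h\in N(x+w)$, then $hx=-hw\in W^2$. Such vectors $h$ span $W$, so $xW\subseteq W^2$. Thus $WA_{d-1}\subseteq W^d$. The latter is zero, because $\dim W=3$ and all squares of elements of $W$ are zero. This case is also impossible.

The three listed algebras are indeed exceptions when $p=2$. In the first and the third, $\ell^2=0$ for all $\ell$. The second is covered by Theorem~\ref{border}(a).

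Finally, a Gorenstein algebra of socle degree at most two has the weak Lefschetz property. By duality, one of socle degree three or four has this property if and only if $\ell:A_1\to A_2$ is injective for some $\ell$.
\end{proof}

\end{document}
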